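\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\E}{\mathrm{E}}

\title{A Short Proof of the Hitting Set Theorem\\
for Read-Once Branching Programs of Width 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\v{S}\'{\i}ma and \v{Z}\'{a}k constructed in polynomial time a set that hits every read-once branching program of width~3, oblivious or not, whose acceptance probability exceeds $5/6$. They showed that the strings within Hamming distance~3 of a so-called rich set form such a hitting set, and that almost $O(\log n)$-wise independent sets are rich. We give short, self-contained proofs of both statements, with somewhat better parameters. The long case analysis of transitions in the original proof is replaced by one lemma on two greedy paths and one lemma on programs of width~2. The first lemma also yields a polynomial-time construction for every constant acceptance probability $\eps>0$.
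\end{abstract}

\section{Introduction}

A set $H\subseteq\{0,1\}^*$ is an \emph{$\eps$-hitting set} for a class of programs if, for all large $n$, each program in the class that accepts at least $\eps2^n$ strings of length $n$ accepts one from $H$. Small hitting sets exist by counting, and the problem is to construct them efficiently. For read-once branching programs (\emph{1-branching programs}), this is a black-box form of derandomizing space-bounded computation with one-sided error.

Nisan's generator~\cite{Nisan} gives hitting sets of size $n^{O(\log n)}$ for programs of polynomial width that read their variables in a known order. For constant $\eps$, polynomial size is achieved for width~2, by an argument of Saks and Zuckerman (see~\cite{BDVY}), and for oblivious regular or permutation programs of constant width~\cite{BRRY,KNP}. \v{S}\'{\i}ma and \v{Z}\'{a}k~\cite{SZ} achieved it for all 1-branching programs of width~3 when $\eps>5/6$. Their programs need not be oblivious: the nodes of one level may query different variables. Their main theorem states that the strings within Hamming distance~3 of a \emph{rich} set form a hitting set. Its proof normalizes the program, classifies the possible transitions and recurses over blocks of levels \cite[Sections 4--8]{SZ}. A second long argument \cite[Sections 9--13]{SZ} shows that almost $O(\log n)$-wise independent sets are rich.

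The closest later work is by Gopalan, Meka, Reingold, Trevisan and Vadhan \cite[Section 6]{GMRTV}. They reduce width~3 to conjunctions of width-2 programs, and these to CNFs with parity clauses, obtaining seed length $\tilde O(\log(n/\eps))$ for every $\eps$. Meka, Reingold and Tal~\cite{MRT} later obtained pseudorandom generators with seed length $\tilde O(\log n)$ for constant error. Neither result implies the theorem of~\cite{SZ}, since both concern oblivious programs and their size bounds are slightly superpolynomial.

In this paper we reprove both theorems of \v{S}\'{\i}ma and \v{Z}\'{a}k in full, for the same model and the same Hamming radius. We use no lemma of~\cite{SZ} or~\cite{GMRTV}. Apart from Bonferroni's inequalities, the only external result is the construction of small-bias sets~\cite{AGHP}, which the original also needs.

Several ideas are borrowed. Richness, the use of Hamming neighbors, and the reading of clauses and monomials off paths come from~\cite{SZ}. Comparing nodes by their acceptance probabilities, selecting a level by averaging, and cutting off bad nodes to leave a conjunction of width-2 programs come from~\cite{GMRTV}. Truncated inclusion--exclusion is the standard tool for read-once formulas~\cite{EGLNV,DETT}, and is used in~\cite{SZ} too.

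We add two observations. First, all nodes of the selected level can be steered to \emph{one} good node by a single short monomial and three bit flips, whatever the order of the queries. Second, if the program is cut at the \emph{parents} of its worst nodes, then what remains is implied by an ordinary read-once CNF of constant probability, with no parity clauses.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:suff} proves that richness suffices, and Section~\ref{sec:rich} proves that almost independent sets are rich, which completes the construction. Section~\ref{sec:all} is a supplement that treats every constant $\eps>0$; to our knowledge this range is new. Section~\ref{sec:concl} concludes.

\section{Rejection probabilities in 1-branching programs}\label{sec:prelim}

A \emph{branching program} $P$ on $x_1,\ldots,x_n$ is a directed acyclic multigraph with a unique source $s$. Each inner node queries a variable and has two outgoing edges, labeled 0 and 1. Each sink is accepting or rejecting. An input $\ba\in\{0,1\}^n$ determines a \emph{computation} from $s$ to a sink, and $P(\ba)=1$ if this sink is accepting. The nodes lie on \emph{levels} $0,\ldots,d$, every edge leads to the next level, and the sinks form level $d$. The \emph{width} is the largest size of a level.

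The program is \emph{read-once} if no computation queries a variable twice. Then no path from $s$ does so, because a shortest offending path would be followed by some input. In particular, $d\le n$.

If both edges leaving a node enter the same child, they form a \emph{double edge}. Otherwise each of them is a \emph{single edge}, and its \emph{literal} is the one of $x_i,\lnot x_i$ that holds when the edge is followed. Let $P_v$ be the subprogram with source $v$. No variable queried before $v$ on a path to $v$ is queried in $P_v$. We write $\Omega_c(A)$ for the set of strings within Hamming distance $c$ of some string of $A$, and $A_n=A\cap\{0,1\}^n$. Logarithms $\log$ are binary, and probabilities are uniform unless stated otherwise.

\begin{lemma}\label{lem:flip}
Suppose that the computation on $\ba$ visits $u$, that $P_w(\ba)=1$, and that some path from $u$ to $w$ has at most $c$ single edges whose literals are false on $\ba$. Then $P$ accepts a string in $\Omega_c(\{\ba\})$.
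\end{lemma}
\begin{proof}
Flip the variables of these literals. None of them is queried before $u$ in the computation, elsewhere on the path, or in $P_w$. So the new computation reaches $u$, follows the path to $w$, and accepts.
\end{proof}

The \emph{rejection probability} of a node $v$ is $q(v)=\Pr[P_v(\ba)=0]$. As $P$ is read-once, an inner node $v$ whose edges enter $v_0$ and $v_1$ satisfies
\begin{equation}\label{eq:avg}
q(v)=\tfrac12\bigl(q(v_0)+q(v_1)\bigr).
\end{equation}
For each inner node, fix a child with the least value of $q$ and call it the \emph{better child}. A path is \emph{greedy} if it always moves to the better child. By (\ref{eq:avg}), $q$ never increases along a greedy path.

\section{Richness suffices}\label{sec:suff}

A \emph{read-once CNF} is a conjunction $\varphi=D_1\wedge\cdots\wedge D_r$ of clauses in which no variable occurs twice. Thus $\Pr[\varphi]=\prod_j(1-2^{-|D_j|})$, where $|D_j|$ is the number of literals in $D_j$. A \emph{monomial} is a conjunction of literals on distinct variables. Empty conjunctions are true.

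A set $A\subseteq\{0,1\}^*$ is \emph{$\delta$-rich} if the following holds for all large $n$. Whenever $\varphi$ is a read-once CNF with $\Pr[\varphi]\ge\delta$, and $T$ is a monomial with at most $\log n$ literals that shares no variable with $\varphi$, some $\ba\in A_n$ satisfies $T\wedge\varphi$. This is the definition of \cite[Section 4]{SZ}, where $T$ and the clauses are described by index sets $Q,R_1,\ldots,R_r$ and a string $\mathbf c$ of signs.

\begin{theorem}\label{thm:suff}
Let $\frac56\le\eps\le1$ and $\delta=1-\frac{36}{7}(1-\eps)$. If $A$ is $\delta$-rich, then $\Omega_3(A)$ is an $\eps$-hitting set for the 1-branching programs of width~3. In particular, this conclusion holds if $A$ is $\eps'^{11}$-rich for some $\eps'\le\eps$.
\end{theorem}

The last sentence contains the main theorem of~\cite{SZ}. It follows from the first claim because $\eps^{11}\le\delta$, and richness for one parameter implies richness for any larger one. Indeed, $\eps^{11}$ is convex and $\delta$ is linear in $\eps$, the two agree at $\eps=1$, and $(5/6)^{11}<1/7$.

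\subsection{An outline of the proof}

Let $P$ have width at most 3 and $q(s)\le1-\eps$. If $P$ has no rejecting sink, any string of $A_n$ will do. Otherwise we merge sinks with equal labels, so that $P$ has one accepting and one rejecting sink.

We select a level $k$ at which the largest rejection probability jumps, and from which on it is at least $7/9$. The jump limits the number of bits needed to steer any node of level $k-1$ to a common node $w$ with $q(w)\le q(s)$. This gives a monomial $T$. After $w$ we cut the program so that the worst node of each level becomes unreachable. Width~2 remains, and this gives a CNF $\varphi$. Richness is then applied once, to $T\wedge\varphi$.

\subsection{A lemma on two greedy paths}\label{sec:greedy}

In this subsection, $\eta\in(0,1)$ is any number with $q(s)<(1-\eta)^n$. Let $g_0,\ldots,g_d$ be the greedy path from $g_0=s$. It ends in the accepting sink, since $q(s)<1$. Let $z_j$ be a node of level $j$ with the largest rejection probability, and put $M_j=q(z_j)$. By (\ref{eq:avg}), we have $q(s)=M_0\le M_1\le\cdots\le M_d=1$.

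Let $k\ge1$ be the greatest level with
\begin{equation}\label{eq:jump}
M_{k-1}\le(1-\eta)M_k\,.
\end{equation}
Such a level exists, as otherwise $M_0\ge(1-\eta)^n$. Its maximality gives
\begin{equation}\label{eq:gap}
M_j\ge M_k\ge(1-\eta)^{n-1}>q(s)\ge q(g_j)\qquad\text{for all }j\ge k.
\end{equation}
Let $U$ be the set of nodes of level $k-1$ that have no edge to $g_k$.

\begin{lemma}\label{lem:paths}
If $U\ne\emptyset$, there is a greedy path $y_k,\ldots,y_\ell$, with $k\le\ell<d$, such that:
\begin{enumerate}
\item[(i)] for $k\le j\le\ell$, level $j$ consists of the three distinct nodes $g_j,y_j,z_j$, and $y_\ell$ has an edge to $g_{\ell+1}$;
\item[(ii)] for every $u\in U$, the sequence $u,y_k,\ldots,y_\ell$ is a path with at most $\log(1/\eta)$ single edges, and each of these leaves a parent of some $z_j$ with $j\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\in U$ and let $u=y_{k-1},y_k,\ldots,y_d$ be the greedy path from $u$. Its nodes have $q\le M_{k-1}<M_k$, so it avoids $z_k,\ldots,z_d$ and ends in the accepting sink $g_d$. By (\ref{eq:gap}), $g_j\ne z_j$ for $j\ge k$. Since $u\in U$, the node $y_k$ is the third node of level $k$. Hence $k<d$, and $y_k,\ldots,y_d$ do not depend on $u$. Let $\ell\ge k$ be least such that $y_\ell$ has an edge to $g_{\ell+1}$. For $k\le j\le\ell$, the node $y_{j-1}$ has no edge to $g_j$, so $y_j\ne g_j$. This proves (i).

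If the edge from $y_{j-1}$ to $y_j$ is single, where $k\le j\le\ell$, then the other child of $y_{j-1}$ must be $z_j$. By (\ref{eq:avg}) and (\ref{eq:gap}),
\[
M_k-q(y_j)=M_k+M_j-2q(y_{j-1})\ge2\bigl(M_k-q(y_{j-1})\bigr).
\]
So $M_k-q$ at least doubles along a single edge, and it is unchanged along a double edge. It starts at $M_k-q(u)\ge\eta M_k$ by (\ref{eq:jump}), and never exceeds $M_k$. This proves (ii).
\end{proof}

We put $w=g_{\ell+1}$ if $U\neq\emptyset$, and $w=g_k$ otherwise. In both cases $q(w)\le q(s)$.

\subsection{The definition of the monomial}

For the rest of Section~\ref{sec:suff}, take $\eta=\frac1{4n}$. This is admissible because $q(s)\le\frac16<\frac34\le(1-\eta)^n$. Moreover,
\[
(1-\eta)^{n-1}=\Bigl(1+\tfrac1{4n-1}\Bigr)^{-(n-1)}>e^{-1/4}>\tfrac79\,.
\]
Call a node $v$ \emph{heavy} if $q(v)\ge\frac7{18}$. By (\ref{eq:avg}) and (\ref{eq:gap}),
\begin{equation}\label{eq:heavy}
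\text{every parent of $z_j$ is heavy, for all $j\ge k$.}
\end{equation}

\begin{lemma}\label{lem:mono}
There is a monomial $T$ with at most $\log n$ literals, on variables not queried in $P_w$, such that from every node $u$ of level $k-1$ some path leads to $w$ with at most three single edges whose literals are not in $T$.
\end{lemma}
\begin{proof}
If $U=\emptyset$, every $u$ has an edge to $w$, and we take $T$ empty. Otherwise let $T$ consist of the literals of $\lfloor\log n\rfloor$ single edges of the path $y_k,\ldots,y_\ell$, or of all its single edges if there are fewer. This path continues to $w$, so $P_w$ queries no variable of $T$.

For $u\in U$, take the path $u,y_k,\ldots,y_\ell,w$. By Lemma~\ref{lem:paths}(ii), at most $\lfloor\log n\rfloor+2$ of its edges up to $y_\ell$ are single, and $T$ covers all but at most two of them. The last edge adds at most one more.

For $u\notin U$, take the path $u,g_k,\ldots,g_\ell,w$, provided that all edges between $g_k$ and $g_\ell$ are double. If they are not, let $g_j$, with $k\le j<\ell$, be the first node left by a single edge. Since $q(g_j)\le\frac16$, its other child has $q\le\frac13$. This child is therefore not $z_{j+1}$, so it is $y_{j+1}$. It follows that none of $y_{j+1},\ldots,y_\ell$ is heavy. By Lemma~\ref{lem:paths}(ii) and (\ref{eq:heavy}), the edges between these nodes are double. Thus the path
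\[
u,\;g_k,\ldots,g_j,\;y_{j+1},\ldots,y_\ell,\;w
\]
can have single edges only out of $u$, $g_j$ and $y_\ell$.
\end{proof}

\subsection{The definition of the CNF}

In the next lemma, rejecting sinks are allowed on any level. Accepting sinks remain on the last level.

\begin{lemma}\label{lem:cnf}
Let $B$ be such a 1-branching program, of width at most 2 and with rejection probability $\rho<\frac12$. There is a read-once CNF $\varphi$, on variables queried in $B$, such that $\Pr[\varphi]\ge1-2\rho$ and $B$ accepts every input satisfying $\varphi$.
\end{lemma}
\begin{proof}
We use induction on the number of levels. If $B$ has no rejecting sink, take $\varphi$ empty. Otherwise let $r_m$ be a rejecting sink on the least possible level $m$, and let $\rho_1\le\rho$ be the probability of reaching it. As $\rho<1$, we have $m\ge1$, and level $m$ has exactly one other node $v$.

Walk backwards from $r_m$. If the current node $r_j$ is not a child of every node of level $j-1$, then it has exactly one parent, which we call $r_{j-1}$. The walk stops at a node $r_i$, with $i\ge1$, that is a child of every node of level $i-1$. Let $D$ be the clause formed by the negated literals of the single edges of the path $r_i,\ldots,r_m$.

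Every computation reaches level $i-1$. It then moves to $r_i$ with probability at least $\frac12$, and from there follows the path with probability $2^{-|D|}$. Hence $2^{-|D|}\le2\rho_1<1$.

Conversely, $r_m$ can be reached only along this path, so every input satisfying $D$ reaches $v$. A computation that leaves the path cannot return to it, and so also reaches $v$. Therefore each variable of $D$ is queried on some path to $v$, and is not queried in $B_v$.

The rejection probability $\rho_2$ of $B_v$ satisfies $1-\rho=(1-\rho_1)(1-\rho_2)$, so $\rho_2\le\rho$. Let $\varphi'$ be the CNF that induction provides for $B_v$. Then $\varphi=D\wedge\varphi'$ is read-once, it implies acceptance, and
\[
\Pr[\varphi]\ge(1-2\rho_1)(1-2\rho_2)=1-2\rho+2\rho_1\rho_2\ge1-2\rho\,.\qedhere
\]
\end{proof}

\subsection{The end of the proof}

Obtain $B$ from $P_w$ by turning all heavy nodes into rejecting sinks and discarding the nodes that are no longer reachable from $w$. By (\ref{eq:heavy}), no $z_j$ on a level after $w$ survives, so $B$ has width at most~2. Every input accepted by $B$ is accepted by $P_w$.

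Let $\rho$ be the rejection probability of $B$. A computation that $B$ stops at a heavy node would go on to reject in $P_w$ with probability at least $\frac7{18}$. Hence $\frac7{18}\rho\le q(w)\le1-\eps$, that is,
\[
\rho\le\tfrac{18}{7}(1-\eps)\le\tfrac37<\tfrac12\,.
\]
Lemma~\ref{lem:cnf} gives a read-once CNF $\varphi$ with $\Pr[\varphi]\ge1-2\rho\ge\delta$. Its variables are queried in $P_w$, so it shares none with the monomial $T$ of Lemma~\ref{lem:mono}.

By richness, some $\ba\in A_n$ satisfies $T\wedge\varphi$. In particular, $P_w(\ba)=1$. Let $u$ be the node of level $k-1$ visited by the computation on $\ba$. Applying Lemma~\ref{lem:flip} to the path from Lemma~\ref{lem:mono}, we find that $P$ accepts a string in $\Omega_3(\{\ba\})$. This proves Theorem~\ref{thm:suff}.\qed

\section{Almost independent sets are rich}\label{sec:rich}

A set $A$ is \emph{$(K,\beta)$-wise independent} if, for all large $n$, a random element of $A_n$ satisfies each monomial with $t\le K$ literals with probability within $\beta$ of $2^{-t}$. Here $A_n$ may be a multiset, and $K,\beta$ may depend on $n$.

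\begin{theorem}\label{thm:rich}
Let $0<\delta\le1$, and let $C$ be a positive odd integer such that
\[
\Delta=\delta-\frac{(\ln(1/\delta))^{C+1}}{(C+1)!}>0\,.
\]
If $K\ge(C+1)\log n$ and $\beta\le n^{-C-2}$, then every $(K,\beta)$-wise independent set $A$ is $\delta$-rich.
\end{theorem}

This contains the theorem of \cite[Section 9]{SZ}, which takes an odd $C>(\frac2\delta\ln\frac1\delta)^2$, $K=\lceil(C+2)\log n\rceil$ and $\beta<n^{-C-3}$. For such $C$, the bound $m!\ge m^{m/2}$ gives $\Delta\ge\delta-(\delta/2)^{C+1}>0$.

\begin{proof}
Let $T$ and $\varphi=D_1\wedge\cdots\wedge D_r$ be as in the definition of richness, and let $T$ have $t\le\log n$ literals. Shorten each clause with more than $\log n$ literals to $\lfloor\log n\rfloor$ literals. This only strengthens $\varphi$. Put $p_j=2^{-|D_j|}$ for the resulting clauses. At most $n/\log n$ clauses were shortened, and each of them has $p_j\le2/n$. Therefore
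\begin{equation}\label{eq:pj}
\prod_j(1-p_j)\ge\delta-\frac2{\log n}\,,\qquad
\sum_jp_j\le\ln\frac1\delta+\frac2{\log n}\,,
\end{equation}
where the second bound uses $p\le-\ln(1-p)$ for the unchanged clauses.

Bonferroni's inequalities say that the inclusion--exclusion formula for the probability that none of several events occurs gives a lower bound when cut off after an odd degree, and an upper bound when cut off after an even degree. Let $e_i=\sum_{|J|=i}\prod_{j\in J}p_j$, with $J\subseteq\{1,\ldots,r\}$. Using degree $C$ within the event $T$, we get
\begin{align*}
\Pr_{A_n}[T\wedge\varphi]
&\ge\sum_{|J|\le C}(-1)^{|J|}\Pr_{A_n}\Bigl[T\wedge\bigwedge_{j\in J}\lnot D_j\Bigr]\\
&\ge2^{-t}\sum_{i=0}^C(-1)^ie_i-(n+1)^C\beta\,,
\end{align*}
because each of the at most $(n+1)^C$ events in the first sum is a monomial with at most $K$ literals. Using degree $C+1$ for the uniform distribution, and then (\ref{eq:pj}), we get
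\[
\sum_{i=0}^C(-1)^ie_i\ge\prod_j(1-p_j)-e_{C+1}
\ge\prod_j(1-p_j)-\frac{(\sum_jp_j)^{C+1}}{(C+1)!}\ge\frac\Delta2
\]
for all $n$ above a bound depending only on $\delta$ and $C$. Hence $\Pr_{A_n}[T\wedge\varphi]\ge\frac{\Delta}{2n}-O(n^{-2})$, which is positive for large $n$.
\end{proof}

Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP} construct, in time polynomial in $n/\beta$, a \emph{$\beta$-biased} multiset $A_n\subseteq\{0,1\}^n$. This means that the average of $(-1)^{\sum_{i\in S}a_i}$ over $\ba\in A_n$ is at most $\beta$ in absolute value, for every nonempty $S\subseteq\{1,\ldots,n\}$.

Write $\|f\|$ for the sum of the absolute values of the Fourier coefficients of $f\colon\{0,1\}^n\to\mathbb R$. Then
\begin{equation}\label{eq:bias}
\bigl|\E_{A_n}[f]-\E[f]\bigr|\le\beta\|f\|\,.
\end{equation}
A monomial has norm 1, so $\beta$-biased sets are $(K,\beta)$-wise independent for every $K$. For $\eps=\frac56$ we have $\delta=\frac17$, and $C=5$ is admissible because $(\ln7)^6<64<720/7$. Theorems~\ref{thm:suff} and~\ref{thm:rich} now give the construction.

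\begin{corollary}
If $A$ is $(\lceil6\log n\rceil,n^{-7})$-wise independent, then $\Omega_3(A)$ is an $\eps$-hitting set for the 1-branching programs of width~3, for every $\eps\ge\frac56$. Such a hitting set can be constructed in time polynomial in $n$.
\end{corollary}

\section{Smaller acceptance probabilities}\label{sec:all}

Lemma~\ref{lem:paths} does not need $\eps$ to be large. If we allow a larger radius and use small-bias sets directly, we can dispense with the CNF and simply count the expected number of flips. The potential argument below is related to the weight bound of~\cite{BRRY}, and the bound on the Fourier norm is the standard one for width~2 (see~\cite{BDVY}).

\begin{theorem}\label{thm:all}
Let $0<\eps\le1$, $n\ge2/\eps$ and $c=\lfloor3+6/\eps\rfloor$, and let $A_n$ be $\beta$-biased with $\beta<\eps/n^3$. Every 1-branching program of width~3 on $n$ variables with acceptance probability at least $\eps$ accepts a string in $\Omega_c(A_n)$. Hence, for each fixed $\eps>0$, an $\eps$-hitting set can be constructed in polynomial time.
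\end{theorem}
\begin{proof}
As before, we may assume that there is one sink of each kind. Apply Section~\ref{sec:greedy} with $\eta=\eps/(2n)$, which is admissible since $(1-\eta)^n\ge1-\eps/2$. By (\ref{eq:gap}), we have $q(g_j)\le1-\eps$ and $q(z_j)\ge1-\eps/2$ for $j\ge k$.

\emph{Reaching $w$.} Let $T$ consist of the literals of all single edges of $y_k,\ldots,y_\ell$, and let $T$ be empty if $U=\emptyset$. Then $\Pr[T]\ge\eta$, and $P_w$ queries no variable of $T$. We claim that from every node $u$ of level $k-1$ some path leads to $w$ with at most $3+2/\eps$ single edges whose literals are not in $T$.

This is clear if $U=\emptyset$, and for $u\in U$ the path $u,y_k,\ldots,y_\ell,w$ works. Otherwise follow $u,g_k,g_{k+1},\ldots,w$, but cross over to $y_{j+1},\ldots,y_\ell,w$ at the first $g_j$ with $k\le j<\ell$ that has an edge to $y_{j+1}$, if there is one. Apart from the first edge, the crossing edge and the last edge, each single edge outside $T$ leaves some $g_j$ whose other child is $z_{j+1}$. Such an edge lowers $q$ by $q(z_{j+1})-q(g_j)\ge\eps/2$, so there are at most $2/\eps$ of them. This proves the claim.

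\emph{Continuing from $w$.} Call a node $v$ on the level of $w$ or later \emph{safe} if $q(v)\le1-3\eps/4$. Thus $g_j$ is safe, $z_j$ is not, and the better child of a safe node is safe. Given $\ba$, walk from $w$ along the edges selected by $\ba$, except that when the selected edge enters an unsafe node, take the other edge. Call this a \emph{correction}, and let $F(\ba)$ be the number of corrections. The walk ends in the accepting sink. By Lemma~\ref{lem:flip}, applied to the whole path from $u$ to this sink, it suffices to find $\ba\in A_n$ that satisfies $T$ and has $F(\ba)<4/\eps$.

A correction replaces an unsafe node $v'$ by a safe node $v$ of the same level $j$. Since the width is at most~3, either $v=g_j$ or $v'=z_j$. In both cases $q(v')-q(v)\ge\eps/4$. For uniform $\ba$, each step reads a fresh bit, so by (\ref{eq:avg}) only corrections change the expected value of $q$. Hence $\frac\eps4\E[F]\le q(w)\le1-\eps$, that is, $\E[F]\le4/\eps-4$.

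Let $\sigma_j$ be the indicator that the walk visits $g_j$. Level $j$ has at most one other safe node. So both $\sigma_{j+1}$ and the indicator of a correction at the step from level $j$ have the form
\[
\sigma_j\alpha+(1-\sigma_j)\alpha'=\alpha'+\sigma_j(\alpha-\alpha'),
\]
where each of $\alpha,\alpha'$ is 0, 1 or a literal. The norm is submultiplicative and $\|\alpha-\frac12\|=\|\alpha'-\frac12\|=\frac12$, so both indicators have norm at most $1+\|\sigma_j\|$. As $\sigma_j=1$ on the level of $w$, induction gives $\|\sigma_j\|\le j$, and hence $\|F\|\le n^2$.

Finally, let $G=T\cdot(4/\eps-F)$. The two factors depend on disjoint variables, so $\E[G]\ge4\eta=2\eps/n$. Also $\|G\|\le4/\eps+n^2\le2n^2$. By (\ref{eq:bias}), $\E_{A_n}[G]>0$, and any $\ba\in A_n$ with $G(\ba)>0$ is as required.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have reproved the theorem of \v{S}\'{\i}ma and \v{Z}\'{a}k without normalizing the program or classifying its transitions. Width~3 is used in only two ways. Once a good node and the worst node of a level are fixed, at most one node is left, which gives the monomial. Once the worst nodes are cut off, width~2 is left, which gives the CNF. Both steps fail for width~4.

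Theorem~\ref{thm:all} answers, for constant $\eps$, the question in~\cite{SZ} of lowering the threshold. Its hitting set has size $n^{O(1/\eps)}$, so it does not reach the range $\eps\le1/n$ that is also asked for there.

\end{document}
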